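# Summation of the ε Expansion for the Anisotropic Exponents of the Kraichnan Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-mode exponents of the Kraichnan passive scalar are known through third order in the roughness exponent ε. We control this expansion at all orders, for any number of points, in any dimension $d\ge2$ and in every sector of the rotation group. The $k$th coefficient is bounded by $[C\ln(k+1)]^k$, which excludes factorial growth. A suitable truncation approximates the exact exponent with error $\exp(-e^{c/\epsilon})$. The exact exponent is holomorphic in a wedge around the positive ε axis and equals the Mittag-Leffler sum of its expansion. This identity holds on the whole interval over which the exponent continues analytically, and only a collision of exponents or an escape to infinity can end that interval before $\epsilon=2$. For three points the expansion converges.

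## I. Introduction

This paper has two goals. One is to bound the expansion of the anisotropic exponents of the Kraichnan model at arbitrary order. The other is to show that this expansion determines the exact exponents, and to give a formula that recovers them.

In the Kraichnan model [1] a scalar is carried by an incompressible Gaussian velocity that is white in time. The eddy diffusivity grows like $r^\epsilon$, with $0<\epsilon<2$. Anomalous scaling comes from the zero modes of the closed equations for the correlation functions [2,3]. Arad, L'vov, Podivilov and Procaccia [4] sorted these modes by representations of the rotation group. For the $n$th order structure function in the sector $\ell\le n$ they found
$$\zeta_n^{(\ell)}=n-\epsilon\Big[\frac{n(n+d)}{2(d+2)}-\frac{(d+1)\ell(\ell+d-2)}{2(d+2)(d-1)}\Big]+O(\epsilon^2);\tag{1.1}$$
see also [5]. Renormalization group calculations have since reached second [6] and third [7] order.

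The first issue is the behavior at large order. Adzhemyan et al. [7] conjectured a finite radius of convergence, partly because the number of diagrams does not grow factorially. A saddle-point analysis [8] supports convergence for compressible flows, but does not apply to transverse ones. Counting diagrams cannot decide the matter: the terms contain high powers of $\ln r$, and $\int_0^1|\ln r|^kr^{d-1}dr$ grows like $k!$. We know of no published bound on the general coefficient.

The second issue is whether the series contains all the information. The perturbation $r^\epsilon-1$ is not small for $r<e^{-1/\epsilon}$, so terms invisible to the expansion are conceivable. The rigorous literature gives bounds on correlation functions [9] and regularity estimates [10], and does not address this question.

Our central result is the following. Let $d\ge2$, $n\ge3$ and $\ell=n,n-2,\dots\ge0$. For small $\epsilon>0$ there is an exact zero-mode exponent $\zeta_n^{(\ell)}(\epsilon)$ whose expansion $\sum_k\zeta_k\epsilon^k$ begins with (1.1). The coefficients are generated by the recursion (3.8) and satisfy
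$$|\zeta_k|\le[C\ln(k+1)]^k,\qquad k\ge1.\tag{1.2}$$
The exponent is holomorphic in a wedge $0<|\epsilon|<\epsilon_0$, $|\arg\epsilon|<\theta_0$. There, for every $K\ge1$,
$$\Big|\zeta_n^{(\ell)}(\epsilon)-\sum_{k<K}\zeta_k\epsilon^k\Big|\le[C|\epsilon|\ln(K+1)]^K.\tag{1.3}$$
Let $(0,\epsilon_*)\subset(0,2)$ be the largest interval to which it continues analytically. The continuation remains a zero-mode exponent, and
$$\boxed{\;\zeta_n^{(\ell)}(\epsilon)=\lim_{\nu\downarrow0}\sum_{k=0}^\infty\frac{\zeta_k\,\epsilon^k}{\Gamma(1+\nu k)},\qquad0<\epsilon<\epsilon_*.\;}\tag{1.4}$$
If $\epsilon_*<2$, then as $\epsilon\uparrow\epsilon_*$ the exponent tends either to infinity or to a degenerate exponent of its sector.

The constants depend on $n$ and $d$. Taking $K\approx e^{c/\epsilon}$ in (1.3) gives an error $O(\exp(-e^{c/\epsilon}))$. We also treat $\ell>n$ and the sectors of mixed symmetry, which (1.1) does not cover. For $n=3$ we prove the convergence conjectured in [7].

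Section II defines the exponents. Section III bounds the formal solution. Section IV compares it with the exact exponents and continues these to complex ε. Section V isolates $\zeta_n^{(\ell)}$ and sums the series, and Sect. VI discusses the result. Three estimates are proved in the appendices.

## II. The Kraichnan Operator and Its Zero Modes

### A. Definitions

Write $X=(x_1,\dots,x_n)$, $x_{ij}=x_i-x_j$ and $r_{ij}=|x_{ij}|$. Translation invariant functions live on $V=\{\sum_i x_i=0\}$, which has dimension $N=(n-1)d$ and unit sphere $S$. Put $R=|X|$ and $\rho=\min r_{ij}$. Let $V'$ and $S'$ be the parts of $V$ and $S$ where $\rho>0$.

The eddy diffusivity and the Kraichnan operator are
$$\kappa_\epsilon(x)=|x|^\epsilon\Big[\Big(1+\frac\epsilon{d-1}\Big)I-\frac{\epsilon}{d-1}\,\hat x\otimes\hat x\Big],\tag{2.1}$$
$$M_\epsilon=-\sum_{i\ne j}\kappa_\epsilon^{\alpha\beta}(x_{ij})\nabla_i^\alpha\nabla_j^\beta=\nabla\cdot a_\epsilon\nabla.\tag{2.2}$$
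Here $a_\epsilon(p,p')=-\sum_{i\ne j}p_i\cdot\kappa_\epsilon(x_{ij})p_j'$, on covectors whose components sum to zero. We write $a_\epsilon[u]=a_\epsilon(\nabla u,\nabla\bar u)$. At $\epsilon=0$ the operator is the Laplacian $\Delta$ of $V$.

A *sector* is an isotypic component of $O(d)\times S_n$. The sector $\ell$ consists of the permutation symmetric functions that transform as traceless symmetric tensors of rank $\ell$. We denote the dimension of that representation by $d_\ell$. All function spaces below are restricted to one sector.

Extend functions on $S$ with homogeneity zero. Let $\mathcal E_\epsilon$ be the space of $u\in H^1_{\rm loc}(S')$ with
$$\|u\|_\epsilon^2=\int_S\big(a_\epsilon[u]+|u|^2\big)<\infty,\qquad\int_S\rho^{\epsilon-2}|u|^2<\infty.\tag{2.3}$$
A *zero mode* with exponent $\zeta$ is a nonzero solution $Z=R^\zeta u$ of $M_\epsilon Z=0$ on $V'$, with $u\in\mathcal E_\epsilon$. Its *multiplicity* is the dimension of the space of solutions $R^\zeta\sum_j(\ln R)^ju_j$ with $u_j\in\mathcal E_\epsilon$. An exponent is *degenerate* if its multiplicity exceeds the dimension of the irreducible representation. Condition (2.3) admits every bounded solution, by Caccioppoli's inequality, and excludes the singular branch $r_{ij}^{2-d-\epsilon}$.

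Direct calculation gives $M_\epsilon\ln r_{ij}=2(d-2+\epsilon)r_{ij}^{\epsilon-2}$ and $a_\epsilon[\ln r_{ij}]=2r_{ij}^{\epsilon-2}$. Integration by parts and the Schwarz inequality then give
$$(d-2+\epsilon)^2\int r_{ij}^{\epsilon-2}|v|^2\le2\int a_\epsilon[v],\qquad v\in C_c^\infty(V').$$
With a radial cutoff this becomes the Hardy inequality
$$\int_S\rho^{\epsilon-2}|u|^2\le C\epsilon^{-2}\|u\|_\epsilon^2.\tag{2.4}$$

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. The cutoff $\prod_{i<j}[1-\chi(r_{ij}/tR)]$ has energy density at most $C\rho^{\epsilon-2}$ on $S$, supported in $\rho\le2t$. Hence $\mathcal E_\epsilon$ is the completion of $C_c^\infty(S')$ in $\|\cdot\|_\epsilon$. By (2.4) and Rellich's theorem it embeds compactly in $L^2(S)$.

### B. Tree coordinates

Choose a spanning tree of minimal length on the points of $X$. An edge $e$ has endpoints $e_\pm$, vector $x_e=x_{e_+}-x_{e_-}$ and length $r_e$. Deleting $e$ splits the tree, and we call the part containing $e_+$ the set $A_e$. By minimality, the distance between $A_e$ and the other points is $r_e$.

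The vectors $x_e$ are linear coordinates on $V$. The derivative $\nabla_e=\sum_{i\in A_e}\nabla_i$ translates $A_e$ rigidly. With $p_e=\sum_{i\in A_e}p_i$ and $\kappa_\epsilon(0)=0$ we have $a_\epsilon(p,p')=\sum p_e\cdot a_{ee'}p'_{e'}$, where
$$a_{ee'}=\kappa_\epsilon(x_{e_+e'_-})+\kappa_\epsilon(x_{e_-e'_+})-\kappa_\epsilon(x_{e_+e'_+})-\kappa_\epsilon(x_{e_-e'_-}).\tag{2.5}$$
Appendix A shows that
$$c\sum_er_e^\epsilon|p_e|^2\le a_\epsilon(p,\bar p)\le C\sum_er_e^\epsilon|p_e|^2,\tag{2.6}$$
uniformly for $0<\epsilon\le\epsilon_1<2$. Estimates of this type at fixed ε are due to Hakulinen [9]. We need the uniformity as $\epsilon\to0$.

### C. The general statement

Fix $n\ge2$, $d\ge2$, a sector and an integer $q\ge2$. Let $\mathcal H$ be the space of homogeneous harmonic polynomials of degree $q$ on $V$ in this sector, and put $m=\dim\mathcal H$.

**Theorem.** *For small $\epsilon>0$, exactly $m$ exponents of the sector, counted with multiplicity, satisfy $|\zeta-q|<1/2$. Each power sum $\tau(\epsilon)=\sum(\zeta-q)^j$ of these exponents, $1\le j\le m$, is holomorphic in a wedge and obeys (1.2)–(1.4) in place of $\zeta_n^{(\ell)}$. Its expansion is ${\rm tr}\,\Lambda(\epsilon)^j$, with $\Lambda$ defined by (3.8). For $n=3$ this expansion converges to $\tau$ for small ε.*

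The power sums determine the exponents. Since $q$ is arbitrary, the sectors $\ell>n$ are included. From now on $C$ and $c$ may also depend on $q$, but never on the order of the expansion.

## III. The Expansion to All Orders

### A. Complex configurations

For $1/4\le\sigma\le1/2$ let
$$\Omega_\sigma=\{W=X+iY:\ X,Y\in V,\ |y_{ij}|<\sigma r_{ij}\ \text{for all }i\ne j\}.$$
A function holomorphic here is singular at collisions. It is nevertheless analytic under translations of any cluster, over a distance comparable to that cluster's separation from the other points.

At a complex point, $r_{ij}$, $R$, $\rho$ and the tree refer to the real part. In differential equations, $r_{ij}$ and $R$ stand for their holomorphic extensions. These extensions, and that of
$$\varrho=\Big(\sum_{i<j}r_{ij}^{-2}\Big)^{-1/2},$$
exist on $\Omega_{2/3}$. They have bounded arguments, and moduli comparable to $r_{ij}$, $R$ and $\rho$ respectively.

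Define a local Hölder norm by
$$|f|_W=|f(W)|+\sup(\rho/t)^{1/2}|f(W')-f(W)|.$$
The supremum runs over points $W'$ joined to $W$ by a curve in $\Omega_\sigma$ of length $t\le\rho/4$. Along such a curve each $r_{ij}$ changes by at most a factor 2. Let $\mathcal B_\sigma$ be the space of holomorphic functions on $\Omega_\sigma$, homogeneous of degree $q-2$, with finite norm
$$\|f\|_{(\sigma)}=\sup_{R=1}\rho^{1/2}|f|_W.\tag{3.1}$$
Since $d\ge2$, their restrictions to $S$ are in $L^2$.

### B. One step of the iteration

Put $\gamma=2q+N-2$. Expansion in spherical harmonics gives a unique decomposition
$$f=\Delta Gf+\gamma R^{-2}\,\Pi f.\tag{3.2}$$
Here $\Pi f\in\mathcal H$, while $Gf$ is homogeneous of degree $q$ and orthogonal to $\mathcal H$ on $S$.

Let $\|f\|_{(\sigma)}\le1$ and $u=Gf$. Appendix B shows that $u$ is holomorphic on $\Omega_\sigma$ and that, at $R=1$,
$$|u|_W+|\nabla u|_W\le C,\qquad|\nabla^2u|_W\le C\rho^{-1/2}.\tag{3.3}$$
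On the smaller domain $\Omega_{\sigma-\delta}$, derivatives along a long edge satisfy the better bound
$$|\nabla\nabla_eu|_W\le C\rho^{-1/2}\Big(\frac\rho{\delta r_e}\Big)^{1/4}.\tag{3.4}$$

We normalize the operator by the smallest distance, setting $P_\epsilon=\varrho^{-\epsilon}M_\epsilon$. For complex $|\epsilon|\le1/4$ and $r=\max(r_e,r_{e'})$, its coefficients satisfy
$$|\varrho^{-\epsilon}a_{ee'}|\le C(r/\rho)^{|\epsilon|}\quad\text{on }\Omega_{2/3}.\tag{3.5}$$
To see this, let $r'$ be the distance between the two edges and $C_1$ a large constant.

- If $r'\le C_1r$, every nonzero distance in (2.5) lies between $\rho$ and $Cr$, and (3.5) follows.
- If $r'>C_1r$, then (2.5) consists of two first differences across $e$. After multiplication by $\varrho^{-\epsilon}$ each is at most $C(r/r')(r'/\rho)^{|\epsilon|}$, and (3.5) follows again.

By Cauchy's inequality the gradient of the coefficient obeys the same bound on $\Omega_{1/2}$, with an extra factor $1/\rho$. Multiplication by the coefficient therefore increases $|\cdot|_W$ by at most the right side of (3.5).

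Since $|\epsilon|\le1/4$, Eqs. (3.3) and (3.4) together give $|\nabla_e\nabla_{e'}u|_W\le C\rho^{-1/2}(\rho/\delta r)^{|\epsilon|}$. The scale ratio $r/\rho$ cancels against (3.5), and we obtain the main estimate
$$\|P_\epsilon Gf\|_{(\sigma-\delta)}\le C\delta^{-|\epsilon|}\|f\|_{(\sigma)}.\tag{3.6}$$
Apply Cauchy's inequality on the circle $|\epsilon|=1/L$, with $L=4+\ln(1/\delta)$. It shows that the $k$th Taylor coefficient of $P_\epsilon G$ has norm at most $CL^k$ from $\mathcal B_\sigma$ to $\mathcal B_{\sigma-\delta}$.

Next define $P'_\epsilon$ and $P''_\epsilon$ by
$$P_\epsilon(R^zu)=R^z(P_\epsilon+zP_\epsilon'+z^2P_\epsilon'')u.$$
They contain at most one derivative of $u$, and their coefficients are $O(\rho^{-1/4})$ at $R=1$. By (3.3), $P_\epsilon'G$ and $P_\epsilon''G$ are bounded on $\mathcal B_\sigma$ for $|\epsilon|\le1/4$. All three operators are also bounded from $\mathcal H$ to $\mathcal B_\sigma$. On functions of degree $q$ we have $P_0=\Delta$, $P_0'=\gamma R^{-2}$ and $P_0''=R^{-2}$.

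### C. The recursion and its majorant

Arrange a real orthonormal basis of $\mathcal H$ in a row $U_0$. We seek a row of solutions $UR^\Lambda$, where $U$ has degree $q$ and $\Lambda$ is an $m\times m$ matrix. The equation is
$$P_\epsilon U+P_\epsilon'U\Lambda+P_\epsilon''U\Lambda^2=0.\tag{3.7}$$
Both unknowns can be encoded in one row $F$, by setting $U=U_0+GF$ and $U_0\Lambda=\Pi F$. By (3.2), Eq. (3.7) becomes
$$F=-(P_\epsilon-\Delta)U-(P_\epsilon'-P_0')U\Lambda-P_0'(GF)\Lambda-P_\epsilon''U\Lambda^2.\tag{3.8}$$
Each term on the right either carries a factor ε or is at least quadratic in $F$. Writing $F=\sum_{k\ge1}F_k\epsilon^k$, we see that (3.8) determines $F_k$ from $F_1,\dots,F_{k-1}$.

We use Ovsyannikov's device of sharing a loss of domain among the steps [11]. Fix $K$, set $\delta=1/(4K)$, and measure $F_k$ in $\mathcal B_{1/2-k\delta}$. Induction in (3.8) bounds this norm by $y_kL^k$ for $k\le K$, where $y(t)=\sum_{k\ge1} y_kt^k$ solves
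$$y=C\,\frac{t(1+y)^2+y^2(1+y)}{1-t}.$$
This equation does not depend on $K$. By the implicit function theorem its solution is analytic at $t=0$. Hence
$$\|F_k\|_{(1/2-k\delta)}\le(CL)^k\quad(k\le K),\qquad L=4+\ln4K.\tag{3.9}$$

Now truncate $F$ to the orders $k<K$, and keep the names $U,\Lambda$ for the resulting polynomials in ε. For $|\epsilon|\le c/L$, the quantities $\|\Lambda\|$, $|U-U_0|$ and $|\nabla(U-U_0)|$ are $O(L|\epsilon|)$ on $S$. On this disc the left side of (3.7) is holomorphic, bounded in $\mathcal B_{1/4}$, and vanishes to order $K$. The Schwarz lemma gives
$$\|P_\epsilon U+P_\epsilon'U\Lambda+P_\epsilon''U\Lambda^2\|_{L^2(S)}\le(CL|\epsilon|)^K.\tag{3.10}$$

Let $\tau_k$ be the coefficients of the formal series ${\rm tr}\,\Lambda^j$. For $k<K$ they are also the coefficients of the truncated trace, which is bounded on the same disc. Thus $|\tau_k|\le(CL)^k$, and the choice $K=k+1$ proves (1.2) for $\tau$.

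### D. Three points

For $n=3$ no loss of domain is needed. At $R=1$ the tree has an edge $e$ of length $\rho$ and an edge $e'$ of length at least $c$. For any vector $w$,
$$(w\cdot w)\nabla^\beta=w^\beta(w\cdot\nabla)+w^\alpha(w^\alpha\nabla^\beta-w^\beta\nabla^\alpha).$$
Applied to the edge $e'$, this expresses $\nabla_{e'}$ through the global dilation generator, the global rotation generators and the operators $w_e^\alpha\nabla_e^\beta$. The coefficients and their gradients are bounded.

The rotation generators commute with $G$. They are bounded on $\mathcal B_\sigma$, because within a sector they act by averaging over the group against a smooth function. Applying the decomposition to $\nabla u$ and using (3.3), we find $|\nabla_{e'}\nabla u|_W\le C$.

The coefficient $\varrho^{-\epsilon}a_{ee}$ is bounded and the others are $O(\rho^{-1/4})$. So $P_\epsilon G$ is bounded on $\mathcal B_\sigma$ itself. The majorant now gives $\|F_k\|_{(1/2)}\le C^k$, and the series converges to an exact solution of (3.7).

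## IV. The Exact Exponents

### A. The eigenvalue problem

For real $\eta\in(0,2)$ and $u,v\in\mathcal E_\eta$, define
$$Q_\eta(\lambda)(u,v)=\int_Sa_\eta\big(\nabla(R^\lambda u),\nabla(R^{2-N-\eta-\lambda}v)\big).\tag{4.1}$$
For $u$ smooth on $S'$ and $v\in C_c^\infty(S')$ this equals $-\int_SvM_\eta(R^\lambda u)$. The zero modes are therefore the kernel of $Q_\eta(\lambda):\mathcal E_\eta\to\mathcal E_\eta^*$.

The form differs from $\int_S[a_\eta(\nabla u,\nabla v)+uv]$ by terms with at most one derivative, and these are compact. So $Q_\eta(\lambda)$ is Fredholm of index zero. If ${\rm Re}\,\lambda=(2-N-\eta)/2$ and $\lambda\neq0$, then $Q_\eta(\lambda)(u,\bar u)=\int_Sa_\eta[R^\lambda u]>0$ for $u\ne0$, so the operator is invertible there.

We use the following standard facts [12]. A holomorphic Fredholm family that is invertible at one point is invertible off a discrete set. Near any point it reduces, by a Schur complement, to a finite holomorphic matrix. The order of a zero of its determinant is the total length of the Jordan chains, which for (4.1) is the multiplicity defined in Sect. II.

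### B. Small real ε

Let $\mathcal E^\perp$ be the part of $\mathcal E_\eta$ orthogonal to $\mathcal H$ in $L^2(S)$, and put $z=\lambda-q$. We claim that for small $\eta$ and $|z|\le3/4$, the restriction of $Q_\eta(\lambda)$ to $\mathcal E^\perp\times\mathcal E^\perp$ has a uniformly bounded inverse.

Suppose not. Then there are $\eta_j\to0$, $\lambda_j\to\lambda$ and unit vectors $u_j\in\mathcal E^\perp$ whose images tend to zero. By (2.6), $a_\eta[u]\ge c\rho^\eta|\nabla u|^2$. Hölder's inequality therefore bounds $u_j$ in $W^{1,s}(S)$ for any fixed $s<2$ and large $j$. Taking $s$ near 2, a subsequence converges to some $u$, strongly in $L^2$ and weakly in $W^{1,s}$.

On $S$ the coefficients $a_{\eta_j}$ converge boundedly to those of $\Delta$. Testing against smooth functions gives $\Delta(R^\lambda u)=0$ with $u\perp\mathcal H$, and so $u=0$. Testing against $\bar u_j$ then gives $1\le o(1)+C\|u_j\|_{L^2}\to0$. This contradiction proves the claim.

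Eliminating $\mathcal E^\perp$ produces an $m\times m$ matrix $\mathsf E(\lambda)$ and a map $\mathsf T(\lambda):\mathcal E_\eta^*\to\mathbb C^m$. Both are holomorphic and uniformly bounded, and
$$\mathsf T(\lambda)Q_\eta(\lambda)u=\mathsf E(\lambda)u_{\mathcal H},\qquad\mathsf T(\lambda)U_0=I.\tag{4.2}$$
Here $u_{\mathcal H}$ is the coordinate vector of the projection of $u$ on $\mathcal H$.

Since $\kappa_\eta-I=O(\eta(1+|\ln r|))$ on bounded sets, we have
$$Q_\eta(\lambda)U_0=-z(z+\gamma)U_0+O(\eta)\quad\text{in }L^2(S).\tag{4.3}$$
Hence $\mathsf E=-z(z+\gamma)I+O(\eta)$. By Rouché's theorem there are exactly $m$ exponents in $|z|\le3/4$, and all of them have $z=O(\eta)$.

### C. Comparison with the series

Let $0<\epsilon\le c/L$ and write $Q_\epsilon(\lambda)=Q^{(0)}+zQ^{(1)}+z^2Q^{(2)}$. The truncated $U$ is bounded and has bounded gradient, so it lies in $\mathcal E_\epsilon$. By (3.10), the residual
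$$\mathsf R=Q^{(0)}U+Q^{(1)}U\Lambda+Q^{(2)}U\Lambda^2$$
has norm at most $(CL\epsilon)^K$ in $\mathcal E_\epsilon^*$. We have the identity
$$Q_\epsilon(\lambda)U=\big[Q^{(1)}U+Q^{(2)}U(z+\Lambda)\big](z-\Lambda)+\mathsf R.$$
Since $U_{\mathcal H}=I$, applying $\mathsf T$ gives
$$\mathsf E(\lambda)=\mathsf B(\lambda)(z-\Lambda)+\mathsf T\mathsf R,\qquad\mathsf B=-(z+\gamma)I+O(L\epsilon).$$

The matrix $\mathsf B$ is invertible throughout $|z|\le1/2$. On the boundary circle,
$$\det\mathsf E=\det\mathsf B\,\det(z-\Lambda)\,[1+O(\|\mathsf R\|)].$$
Computing $\frac1{2\pi i}\oint z^j\,d\ln\det\mathsf E$, we obtain $\tau(\epsilon)={\rm tr}\,\Lambda^j+O(\|\mathsf R\|)$. The truncated trace is bounded for $|\epsilon|\le c/L$, so its Taylor remainder of order $K$ is at most $(CL\epsilon)^K$. Therefore
$$\Big|\tau(\epsilon)-\sum_{k<K}\tau_k\epsilon^k\Big|\le(CL\epsilon)^K,\qquad0<\epsilon\le c/L.\tag{4.4}$$

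For $n=3$ the same argument applies to the convergent solution of Sect. III D, with $\mathsf R=0$. In that case $\tau={\rm tr}\,\Lambda^j$ exactly.

### D. Complex ε

For complex ε the phase of $r^\epsilon$ winds without bound as $r\to0$, which destroys ellipticity. We remove the winding by rescaling each cluster according to its own size.

Fix $\eta\in(0,2)$. For $|\epsilon-\eta|\le c\eta$, define $\mu$ by
$$(1+\mu)(2-\epsilon)=2-\eta.$$
Appendix C constructs a smooth map $\Phi_\mu:V'\to V\otimes\mathbb C$. It is holomorphic in $\mu$, homogeneous of degree $1+\mu$, and commutes with $O(d)\times S_n$. Its Jacobian $J$ does not vanish, and $\Phi_0$ is the identity. Let $\hat a$ be the pullback of $a_\epsilon$, which is homogeneous of degree $\eta$. The appendix proves that
$$(\Phi_\mu)_i-(\Phi_\mu)_j=r_{ij}^\mu\,[x_{ij}+O(\mu)r_{ij}],\qquad|\nabla_e\ln J|\le C|\mu|/r_e,\tag{4.5}$$
$$|\hat a(p,p')-a_\eta(p,p')|\le C\frac{|\epsilon-\eta|}\eta\,a_\eta(p,\bar p)^{1/2}a_\eta(p',\bar p')^{1/2}.\tag{4.6}$$
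The constants are uniform for $\eta\le\epsilon_1<2$.

Define $\hat Q_\epsilon(\lambda)$ on the fixed space $\mathcal E_\eta$ by (4.1), with $a_\eta$ replaced by $\hat a$ and $\nabla$ by $\nabla-\frac12\nabla\ln J$. Equations (2.6) and (4.5) give $a_\eta[\ln J]\le C|\mu|^2\rho^{\eta-2}$. Together with (2.4) and (4.6), this yields
$$\|\hat Q_\epsilon(\lambda)-Q_\eta(\lambda)\|\le C|\epsilon-\eta|/\eta\tag{4.7}$$
for bounded $\lambda$. The integrand is holomorphic in $(\epsilon,\lambda)$, so the bounded family $\hat Q$ is holomorphic too.

For real ε, Eq. (4.5) shows that $\Phi_\mu$ is a proper local diffeomorphism of the connected manifold $V'$, properly homotopic to the identity. It is a covering of degree one, hence a diffeomorphism. The substitution $Z\mapsto J^{1/2}Z\circ\Phi_\mu$ turns the equation $M_\epsilon Z=0$ into the equation for $\hat Q_\epsilon(\lambda)$, with
$$\lambda=(1+\mu)\zeta+N\mu/2.$$
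It preserves the conditions (2.3), by (4.5), (4.6) and the relation $\rho(\Phi_\mu)^{\epsilon-2}\asymp\rho^{\eta-2}$. It also intertwines dilations. So $\hat Q$ gives the exponents of $M_\epsilon$ with their multiplicities.

For small $\eta$ and small $c$, Eq. (4.7) lets us repeat the reduction of Sect. IV B on the whole disc $|\epsilon-\eta|\le c\eta$. The determinant is holomorphic and has $m$ zeros in $|z|\le3/4$, all with $|z|<1/4$. By the argument principle, $\tau$ extends holomorphically to the disc, with a bound independent of $\eta$. Extensions to overlapping discs agree on the real axis, and the discs cover a wedge. Thus $\tau$ is bounded and holomorphic in a wedge.

For arbitrary $\eta\in(0,2)$ and $\lambda_0$, the same reduction gives a holomorphic determinant near $(\eta,\lambda_0)$. This has three consequences.

1. By the identity theorem, the analytic continuation of an exponent along the real axis remains an exponent.
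2. A nondegenerate exponent is analytic in ε, since it is the mean of the nearby zeros.
3. Suppose the continuation ends at $\epsilon_*<2$. Its limit points in the Riemann sphere form a connected set, and the finite ones belong to the discrete set of exponents at $\epsilon_*$. So there is a single limit, and by item 2 it is infinite or degenerate.

## V. Resummation

### A. The remainder in the wedge

Let $g_K$ be the remainder in (4.4), and let $L\eta$ be small. On the disc $|\epsilon-\eta|\le c\eta$ we have $|g_K|\le C$. On its real diameter we have $|g_K|\le(CL\eta)^K$.

Apply the two-constants theorem in each half-disc. On the disc of half the radius it gives $|g_K|\le C(CL\eta)^{\vartheta K}$, with an absolute constant $\vartheta\in(0,1)$. Use this with $K'=\lceil K/\vartheta\rceil$ in place of $K$, and restore the terms $K\le k<K'$ by means of (1.2). Since $\ln(K'+1)\le C\ln(K+1)$, we obtain (1.3) for $\tau$, in a narrower wedge, whenever $L|\epsilon|$ is small.

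When $L|\epsilon|$ is bounded below, (1.3) follows by bounding $\tau$ and each term separately and enlarging $C$.

### B. The exponent of the structure function

Take $q=n\ge3$ and the sector $\ell$. Let $\mathcal Z_n$ be the space of $n$-point solutions, logarithms included, with exponents within $1/2$ of $q$. Let $\mathcal Z_{n-1}$ be the corresponding space for $n-1$ points and the same $q$. Consider
$$(\mathcal Sf)(X)=\sum_if(X\text{ with }x_i\text{ omitted}).$$

On functions independent of one point, $M_\epsilon$ and $a_\epsilon$ reduce to their $(n-1)$-point forms. The weight $r^{\epsilon-2}$ is locally integrable in the omitted point. So $\mathcal S$ maps $\mathcal Z_{n-1}$ into $\mathcal Z_n$, and it commutes with dilations. It is injective, because the inclusion matrix between the $(n-1)$-element and $n$-element subsets of a set of $2n-1$ points is invertible [13].

By Sect. IV B, the dimensions of the two spaces can be counted with harmonic polynomials. Let $\mathcal P=\mathbb C\oplus\mathcal P_+$ be the polynomials in one point, where $\mathcal P_+$ has no constant term. Then
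$${\rm Sym}^n\mathcal P\cong{\rm Sym}^{n-1}\mathcal P\oplus{\rm Sym}^n\mathcal P_+.$$
The last summand starts in degree $n$ with ${\rm Sym}^n\mathbb C^d$. Imposing translation invariance and harmonicity multiplies the graded character of $g\in O(d)$ by $(1-t^2)\det(1-tg)$, for both numbers of points. The difference in degree $n$ therefore remains ${\rm Sym}^n\mathbb C^d$, which contains each of $\ell=n,n-2,\dots$ once.

It follows that $\mathcal Z_n/\mathcal S\mathcal Z_{n-1}$ is irreducible. Dilations act on it with a single exponent, which we define to be $\zeta_n^{(\ell)}$. In terms of the first power sums for $n$ and $n-1$ points,
$$\zeta_n^{(\ell)}=n+\frac{\tau^{(n)}-\tau^{(n-1)}}{d_\ell}.\tag{5.1}$$
Thus $\zeta_n^{(\ell)}$ inherits (1.2), (1.3) and holomorphy in a wedge.

This is the exponent of Ref. [4]. A structure function is formed by taking a difference in each of the $n$ points, and this operation annihilates $\mathcal S\mathcal Z_{n-1}$. The structure function of any element of $\mathcal Z_n$ is therefore homogeneous of degree $\zeta_n^{(\ell)}$.

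These functions do not all vanish for small ε. For $h\in\mathcal H$, the solution
$$\frac1{2\pi i}\oint_{|z|=1/2} R^\lambda Q_\epsilon(\lambda)^{-1}h\,d\lambda$$
lies in $\mathcal Z_n$, and by (4.3) it tends to $-h/\gamma$ in $L^2_{\rm loc}$. If $h$ has no term linear in all $n$ points, then $h=\mathcal Sf$, and by injectivity $f$ is harmonic and translation invariant. By the count above, some $h$ has such a term and hence a nonzero structure function.

Finally, the first order of (3.7) is the equation solved in Sect. IV of [4]. So the expansion begins with (1.1).

### C. Proof of Eq. (1.4)

Let $\tau$ be a power sum or $\zeta_n^{(\ell)}$, and fix $0<\epsilon<\epsilon_*$. For small $\nu$, the function $\tau$ is holomorphic and bounded on the set $0<|\epsilon'|\le\epsilon$, $|\arg\epsilon'|\le\pi\nu$.

Let $\mathcal L_b$ be the Hankel contour made of the circle $|s|=b$ and the two sides of $(-\infty,-b]$. The integral
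$$I_\nu=\frac1{2\pi i}\int_{\mathcal L_b}e^s\,\tau(\epsilon s^{-\nu})\,\frac{ds}s$$
is independent of $b\ge1$. Take $b=K$ large, so that $\epsilon s^{-\nu}$ lies in the wedge of (1.3). Hankel's formula
$$\frac1{\Gamma(1+\nu k)}=\frac1{2\pi i}\int_{\mathcal L_b} e^ss^{-\nu k-1}ds$$
then gives
$$\Big|I_\nu-\sum_{k<K}\frac{\tau_k\epsilon^k}{\Gamma(1+\nu k)}\Big|\le Ce^K\big[C\epsilon K^{-\nu}\ln(K+1)\big]^K.$$
The right side tends to zero as $K\to\infty$, so the series in (1.4) converges to $I_\nu$.

Now take $b=1$ and let $\nu\downarrow0$. Dominated convergence gives $I_\nu\to\tau(\epsilon)$. This proves (1.4) and completes the proof of the Theorem. The summation method is Mittag-Leffler's [14]; the bound (1.3) is what lets it apply without a positive radius of convergence.

## VI. Summary and Discussion

Our first goal was to control large orders. The large logarithms in the Kraichnan operator are ratios of scales, and they multiply derivatives that translate whole clusters. The zero modes are analytic under these translations. As a result, order $k$ costs only a factor $\ln k$ per step, instead of the factor $k$ suggested by the individual integrals.

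Our second goal was to recover the exponents. By (1.4), the series that begins with (1.1) determines the exact exponent with no additional nonperturbative input. The formula can reach beyond a disc of convergence. For example, the explicit two-point exponent with $d=\ell=2$ has radius of convergence $8-4\sqrt3\approx1.07$ [7], while its $\epsilon_*$ equals 2.

Three limitations should be stated.

- For $n\ge4$, Eq. (1.2) does not decide between convergence and very slow divergence, so the conjecture of [7] remains open there. Heuristically, the logarithm may be real. For $\epsilon<0$, the diffusivity of the center of a pair of size $r$, relative to a point at distance $R$, behaves like $R^\epsilon-r^\epsilon/4$ and changes sign at small $r$.
- We have not computed $\epsilon_*$, nor shown that it equals 2 for $n\ge3$.
- As in [4], the exponents are those of the zero modes. The amplitudes with which a given forcing excites these modes are not studied here.

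## Appendix A: Proof of Eq. (2.6)

For the upper bound we prove a slightly more general statement, which is used again in Appendix C. Let $\theta'\ge1/2$ and $0\le\theta\le2\theta'$. Suppose that points $\xi_i$ satisfy $|\xi_{ij}|\le Cr_{ij}^{\theta'}$. Suppose also that $|\nabla^k\kappa|\le Cr_{ij}^{\theta-k\theta'}$ for $k\le2$, within distance $cr_{ij}^{\theta'}$ of $\xi_{ij}$. Then the double difference (2.5), evaluated at $\xi$, obeys
$$|a_{ee'}|\le C(r_er_{e'})^{\theta/2}.\tag{A1}$$

Assume $r_e\le r_{e'}$. If the distance $r'$ between the edges exceeds $C_1r_{e'}$, the second-derivative bound gives $Cr'^{\,\theta-2\theta'}(r_er_{e'})^{\theta'}$, which implies (A1).

Otherwise, split (2.5) into two first differences across $e$. Each is taken at a distance $r''\le Cr_{e'}$ from an endpoint of $e'$. It is at most $Cr_e^\theta$ if $r''\le C_1r_e$. In the opposite case it is at most $Cr''^{\,\theta-\theta'}r_e^{\theta'}\le C(r''r_e)^{\theta/2}$. Both bounds imply (A1). The choice $\xi=X$, $\theta=\epsilon$, $\theta'=1$ gives the upper bound in (2.6).

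For the lower bound it suffices to take $p$ real. With $\mathsf P_k$ the transverse projector,
$$\kappa_\epsilon(x)=c_\epsilon\int(1-\cos k\cdot x)\,\mathsf P_k\,|k|^{-d-\epsilon}dk.$$
Taking the trace shows that $c_\epsilon\asymp\epsilon(2-\epsilon)$. With $\hat p(k)=\sum_jp_je^{ik\cdot x_j}$ we therefore have
$$a_\epsilon(p,p)=c_\epsilon\int\frac{|\mathsf P_k\hat p|^2}{|k|^{d+\epsilon}}\,dk\ge c\epsilon\int_0^\infty s^\epsilon I_s\frac{ds}s,\qquad I_s=\int\frac{s^d|\mathsf P_k\hat p|^2\,dk}{(1+s^2k^2)^{d+1}}.$$

We claim that $I_s\ge c|p_e|^2$ for $s\le r_e$. Rescale to $s=1$ and put $\psi(x)=1-\prod_{i\in A_e}[1-\chi(4|x-x_i|)]$. On each connected component of its support, let $y$ be the position relative to a fixed point of that component. For a unit vector $b$, the field
$$v^\alpha=\frac1{d-1}\,\partial_\beta\big[\psi\,(b^\alpha y^\beta-b^\beta y^\alpha)\big]$$
is divergence free and bounded in $H^{d+1}$. It equals $b$ on $A_e$ and vanishes at the other points. Thus $|b\cdot p_e|=|\sum_jp_j\cdot v(x_j)|\le CI_1^{1/2}$, which proves the claim.

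Since $\epsilon\int_0^{r_e}s^{\epsilon-1}ds=r_e^\epsilon$, we get $a_\epsilon(p,p)\ge cr_e^\epsilon|p_e|^2$ for every edge. Averaging over the edges completes the proof.

## Appendix B: Proof of Eqs. (3.3) and (3.4)

Put $f_1=\Delta u=f-\gamma R^{-2}\Pi f$. Then $\|f_1\|_{(\sigma)}+\|u\|_{L^2(S)}\le C$. On $V$ we have
$$u=e^\Delta u-2\int_0^1u_s\frac{ds}s,\qquad u_s=s^2e^{s^2\Delta}f_1.\tag{B1}$$
The functions $e^\Delta u$ and $u_s$ are entire. The first has bounded derivatives on bounded sets, so it satisfies (3.3) and (3.4). We estimate $u_s$ at points $W\in\Omega_\sigma$ with $1/4\le R\le4$.

We move all particles by the same imaginary displacement field, as in distortion analyticity [15]. The map $x_i\mapsto y_i$ has Lipschitz constant less than $\sigma$. By Kirszbraun's theorem it extends to a map $g$ of $\mathbb R^d$ with the same constant. Mollifying $g$ changes $W$ arbitrarily little, so by continuity we may assume $g$ smooth.

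Consider the contour $w_i'=x_i'+ig(x_i')$, recentered so that $\sum_i w_i'=0$. It passes through $W$ and lies in $\Omega_\sigma$ away from collisions. By Stokes' theorem, the heat integral defining $u_s(W)$ can be moved from $V$ to this contour. A tube of radius $t$ around the collisions contributes $O(t^{d-3/2})$, which tends to zero.

On the contour, ${\rm Re}\,(W-W')^2\ge(1-\sigma^2)|X-X'|^2$. So the $j$th derivative of the heat kernel is at most $Cs^{-N-j}e^{-c|X-X'|^2/s^2}$. The mean of $\rho^{-1/2}$ over any ball of radius $s$ is at most $Cs^{-1/2}$. Hence $|\nabla^ju_s|\le Cs^{3/2-j}$.

For $j\ge1$ and $s\le\rho$ we can do better. The differentiated kernel integrates to zero, so we may subtract $f_1(W)$. For $|X-X'|\le\rho/8$ we have $|f_1(W')-f_1(W)|\le C\rho^{-1}|X-X'|^{1/2}$, and the remaining region is suppressed by $e^{-c\rho^2/s^2}$. Altogether,
$$|\nabla^ju_s|\le Cs^{3/2-j}\min(1,s/\rho),\qquad j=1,2,3.\tag{B2}$$

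Equation (B1) now extends $u$ holomorphically to $\Omega_\sigma$. It gives $|u|+|\nabla u|\le C$ and $|\nabla^2u|\le C\rho^{-1/2}$. Along a curve of length $t\le\rho/4$, the increment of $\nabla^2u$ is at most
$$C\int_0^\infty\min(1,t/s)\,s^{-1/2}\,\frac s\rho\,\frac{ds}s\le C\rho^{-1}t^{1/2}.$$
This proves (3.3).

If $W\in\Omega_{\sigma-\delta}$, translating $A_e$ by any complex vector of size $c\delta r_e$ keeps the point in $\Omega_\sigma$. Cauchy's inequality gives $|\nabla^j\nabla_eu_s|\le Cs^{3/2-j}/(\delta r_e)$. Take the geometric mean of this bound, with weight $1/4$, and (B2) for $j+1$, with weight $3/4$. The result is
$$|\nabla^j\nabla_eu_s|\le C(\delta r_e)^{-1/4}s^{3/4-j}\min(1,s/\rho)^{3/4},\qquad j=1,2.$$
Integrating as before, we find $|\nabla\nabla_eu|\le C(\delta r_e\rho)^{-1/4}$. The increment along a curve of length $t$ obeys the same bound times $(t/\rho)^{1/2}$. This is (3.4).

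## Appendix C: The Change of Coordinates

For $s>0$, link each pair $ij$ independently with probability $\chi(r_{ij}/s)$. Replace every point by the centroid of its connected component, and let $\pi_s(X)$ be the expectation of the result. This smooth average of cluster projections is similar to Graf's vector field in scattering theory [16].

We have $\pi_s=X$ for small $s$ and $\pi_s=0$ for large $s$. Define
$$\omega_s=-s\,\partial_s\pi_s,\qquad\Phi_\mu(X)=\int_0^\infty s^\mu\,\omega_s(X)\,\frac{ds}s.\tag{C1}$$
Then $\Phi_0(X)=X$, and the symmetry and homogeneity stated in Sect. IV D are immediate. We need four properties of $\omega_s$.

1. It vanishes, with all its derivatives, unless $r_{ij}/2\le s\le r_{ij}$ for some pair. These values of $s$ have bounded measure $ds/s$.
2. For $s>r_{ij}$ we have $(\omega_s)_i=(\omega_s)_j$, since the link $ij$ is certain.
3. For $s<r_e/2$ we have $\nabla_e\omega_s=0$, since no link leaves $A_e$.
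4. We have $|\nabla^k\omega_s|\le Cs^{1-k}$ for $k\le2$. Indeed, $\pi_s-X$ is an average of linear displacements of size $O(s)$, with weights that are smooth functions of $X/s$.

By properties 2 and 4,
$$|\Phi_i-\Phi_j-r_{ij}^\mu x_{ij}|\le C\int_0^{r_{ij}}|s^\mu-r_{ij}^\mu|\,ds.$$
This is the first part of (4.5).

Use the tree of $X$ as coordinates for both $X$ and $\Phi$. Properties 2 and 3 give $\nabla_{e'}\Phi_e=r_e^\mu(\delta_{ee'}+\Theta_{ee'})$, where
$$\Theta_{ee'}=\int_{r_{e'}/2}^{r_e}\big[(s/r_e)^\mu-1\big]\nabla_{e'}(\omega_s)_e\,\frac{ds}s.$$
This block is zero if $r_{e'}\ge2r_e$. Otherwise, by properties 1 and 4, it is at most $C|\mu|te^{|\mu|t}$ with $t=\ln(2r_e/r_{e'})$. For $|\mu|\le\eta/4$ we conclude that
$$\frac{r_{e'}}{r_e}\,|\Theta_{ee'}|\le C|\mu|,\qquad\Big(\frac{r_{e'}}{r_e}\Big)^{\eta/2}|\Theta_{ee'}|\le C\frac{|\mu|}\eta.\tag{C2}$$

The first bound says that $1+\Theta$ is conjugate, by ${\rm diag}(r_e)$, to $1+O(\mu)$. Hence $J\ne0$, and $\ln J$ is defined by continuation from $\mu=0$.

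The block $r_e^{-\mu}\nabla_{e''}\nabla_{e'}\Phi_e$ is given by the same integral with one more derivative, supported in $s\ge r_{e''}/2$. It therefore obeys the first bound in (C2) with an extra factor $C/r_{e''}$. The trace
$$\nabla_{e''}\ln J={\rm tr}\big[(\nabla\Phi)^{-1}\nabla_{e''}\nabla\Phi\big]$$
is unchanged by the conjugation. This gives the second part of (4.5).

For complex $\mu$, we define $\kappa_\epsilon(\Phi_{ij})$ as $r_{ij}^{(1+\mu)\epsilon}\kappa_\epsilon(r_{ij}^{-1-\mu}\Phi_{ij})$. By (4.5) the last argument is close to a real unit vector, so this is holomorphic in ε. The branches at neighboring separation vectors agree, because $(r'/r)^\mu$ is close to 1 when $r'/r$ is.

Since $(1+\mu)\epsilon=\eta+2\mu$, Eq. (A1) applies with $\theta=\eta+2\,{\rm Re}\,\mu$ and $\theta'=1+{\rm Re}\,\mu$. Thus
$$b_{ee'}=(r_er_{e'})^{-\eta/2-\mu}\,a_{ee'}(\Phi_\mu)$$
is bounded and holomorphic for $|\epsilon-\eta|\le c\eta$. By the Schwarz lemma it differs from its value at $\epsilon=\eta$ by $O(|\epsilon-\eta|/\eta)$.

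Finally, let $p=(\nabla\Phi)^T\tilde p$. The pulled-back form $\hat a(p,p)$ is the matrix $b$ evaluated on the vector $(r_e^{\eta/2+\mu}\tilde p_e)$. By the second bound in (C2), this vector is obtained from $(r_e^{\eta/2}p_e)$ by a matrix $1+O(|\mu|/\eta)$. Together with (2.6), this proves (4.6).
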